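# Unique greedy bases by averaging over signs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albiac, Ansorena, Dilworth and Kutzarova found the first Banach spaces other than $c_0$, $\ell_1$ and $\ell_2$ with a unique greedy basis, and classified the complemented greedy basic sequences in their Orlicz examples. We give a short direct proof of these results. It replaces the Casazza–Kalton structure theory by averaging over signs, Khintchine's inequality and the central limit theorem. It also removes the regularity and submultiplicativity hypotheses from their theorem on Marcinkiewicz spaces.

## 1. Introduction

Spaces are real and basic sequences are semi-normalized. A basic sequence is *complemented* if its closed span is. By [KT], a basic sequence $(x_k)$ is *greedy* if and only if it is unconditional and *democratic*, that is,
$$\Big\|\sum_{k\in A}x_k\Big\|\approx\Big\|\sum_{k\in B}x_k\Big\|\qquad\text{whenever }|A|=|B|<\infty .$$
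A space has a *unique greedy basis* if it has one and any two are equivalent.

A *weight* is a nonincreasing sequence $w$ with $w(1)=1$, $w(n)\to0$ and $W(n):=w(1)+\dots+w(n)\to\infty$. Write $x^*$ for the nonincreasing rearrangement of $|x|$. The Lorentz space $d(w,p)$ and the separable Marcinkiewicz space $m^0(w)$ are the completions of the finitely supported sequences under the respective norms
$$\Big(\sum_n x^*(n)^pw(n)\Big)^{1/p}\qquad\text{and}\qquad \sup_n\frac1{W(n)}\sum_{i\le n}x^*(i).$$
For $1\le p<\infty$ and $\alpha>0$, let $F_{p,\alpha}$ be a convex Orlicz function comparable near $0$ to $t^p(\log\frac1t)^{-\alpha}$.

**Theorem A.** *Let $(X,Z)$ be one of the following pairs:*

1. *$X=\ell_{F_{p,\alpha}}$ and $Z=\ell_p$, where $p\in\{1,2\}$ and $\alpha>0$;*
2. *$X=(\ell_{F_{2,\alpha}})^*$ and $Z=\ell_2$, where $\alpha>0$;*
3. *$X=m^0(w)$ and $Z=c_0$, where $w$ is any weight.*

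*Then every complemented greedy basic sequence in $X$ is equivalent to the unit vector basis of $X$ or of $Z$, and both cases occur. The space $X$ is not isomorphic to $c_0$, $\ell_1$ or $\ell_2$, and it has a unique greedy basis.*

In particular, an infinite-dimensional complemented subspace of $X$ has a greedy basis if and only if it is isomorphic to $X$ or to $Z$.

### Previous results

The following parts of Theorem A are due to Albiac, Ansorena, Dilworth and Kutzarova [AADK].

* **Case 1 with $p=1$** is their Theorem 4.7 and its corollaries. The proof uses Casazza and Kalton's structure theorem for anti-Euclidean complemented unconditional sequences [CK2, Theorems 3.4–3.5]. That theorem rests on Krivine's form of Grothendieck's inequality, Lozanovskii's factorization, a random partition lemma and a disjointification argument. The proof also uses an ultraproduct lemma and an analysis of block bases in modular spaces [CK2, 6.2, 6.4, 6.6].
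* **Cases 1 and 2 with $p=2$ and $\alpha=1$** are their Theorem 5.1 and its corollaries. Here the dual is the Orlicz space of $t^2\log\frac1t$. The proof uses a second structure theorem [CK1, Theorem 4.3] and the duality theorem for greedy bases [DKKT, Theorem 5.1].
* **Uniqueness in Case 3** is their Theorem 6.6. It is proved by a third argument, under the hypotheses $W(n)\lesssim nw(n)$ and $W(mn)\lesssim W(m)W(n)$.

I know of no other proofs of these results. The separate results of [AADK] on Nakano spaces are not treated here.

### What is new

Sections 2–4 prove Theorem A without any of this machinery and without quoting a lemma of [AADK]. There are two steps.

* An elementary dichotomy, valid in symmetric spaces, reduces the problem to sequences that have a subsequence equivalent to the basis of $Z$. This already settles Case 3.
* In the Orlicz cases, democracy produces a single majorant for the tails of all the vectors, or of all their functionals. This majorant gives the $\ell_p$ estimate directly, with no representation of the whole sequence as a block basis.

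The range $\alpha\ne1$ for $p=2$ and the general form of Case 3 go beyond [AADK]. Section 5, which is not needed for Theorem A, shows that every $d(w,p)$ and every $\ell_{F_{p,\alpha}}$ has a unique greedy basis.

Several ingredients are classical. Lemma 1 is the diagonal argument of [LT, 1.c.8]. The use of large coefficients goes back to Kalton [Kal]. The measures $|x_kf_k|$, and the comparison of a square function with a maximum, appear in [CK2]. Step 1 in Section 3 is a counterpart of the counting condition for constant-coefficient blocks in [CK2, 6.6] and [AADK, Proposition 4.4].

## 2. A dichotomy

Let $X$ be a sequence space whose unit vectors $(e_n)$ form a normalized 1-symmetric basis, and put $\varphi(N)=\|e_1+\dots+e_N\|$. We identify $g\in X^*$ with the sequence $g(n)=g(e_n)$, so that $\sum_n|g(n)x(n)|\le\|g\|\|x\|$. Expectations and probabilities refer to independent uniform signs $\varepsilon_k$.

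Let $(x_k)$ be a complemented unconditional basic sequence in $X$. Composing its coefficient functionals with a projection onto its span gives functionals $f_k\in X^*$. Fix $K\ge1$ bounding all $\|x_k\|$, all $\|f_k\|$, and the norms of the operators
$$T_\lambda x=\sum_k\lambda_kf_k(x)x_k,\qquad \sup_k|\lambda_k|\le1 .$$
Define measures on $\mathbb N$ by $\mu_k(n)=|x_k(n)f_k(n)|$. Then
$$\mu_k(\mathbb N)\ge1\quad\text{for all }k,\qquad\qquad \sum_k\mu_k(n)\le K\quad\text{for all }n. \tag{1}$$
The first inequality holds because $f_k(x_k)=1$. The sum in the second is $(T_\lambda e_n)(n)$ for suitable signs $\lambda_k$.

**Lemma 1.** *Let $k$ range over a finite set, and let $a_k$ be scalars.*

(a) *If the sets $E_k$ are disjoint, then $\|\sum a_kx_k1_{E_k}\|\le K\|\sum a_kx_k\|$.*

(b) *If the vectors $u_k$ are disjointly supported and $f_k(u_k)=1$, then $\|\sum a_kx_k\|\le K\|\sum a_ku_k\|$.*

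(c) *If the sets $E_k$ are disjoint and $\mu_k(E_k)\ge\delta>0$, then $\|\sum a_kx_k\|\le (K/\delta)\|\sum a_kx_k1_{E_k}\|$.*

*Proof.* Let $D_\varepsilon$ be multiplication by $\sum\varepsilon_k1_{E_k}$. Parts (a) and (b) follow from the identities
$$\sum a_kx_k1_{E_k}=\mathbb E\,D_\varepsilon T_\varepsilon\sum a_kx_k,\qquad \sum a_kx_k=\mathbb E\,T_\varepsilon\sum\varepsilon_ka_ku_k .$$
For (c), apply (b) to $u_k=\operatorname{sign}(f_k)\,|x_k|\,1_{E_k}/\mu_k(E_k)$. ∎

Call a semi-normalized sequence $(y_j)$ *flat* if its supports are finite and disjoint and $\|y_j\|_\infty\to0$.

**Lemma 2 (dichotomy).** *Suppose $\varphi(N)\to\infty$. Then $(x_k)$ is equivalent to $(e_k)$, or it has a subsequence equivalent to a flat sequence.*

*Proof.* Let $\delta=\inf_k\max_n\mu_k(n)$.

Suppose $\delta>0$. Choose $n_k$ with $\mu_k(n_k)\ge\delta$, so that $\delta/K\le|x_k(n_k)|\le K$. By (1), no integer is chosen more than $K/\delta$ times. Hence $\mathbb N$ splits into finitely many sets on each of which $k\mapsto n_k$ is injective. On each of these sets, $(x_k)$ is equivalent to $(e_k)$, by symmetry and Lemma 1(a),(c) with $E_k=\{n_k\}$. By unconditionality, the whole sequences are equivalent.

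Suppose $\delta=0$. Since $\varphi(N)\to\infty$, for each $j$ the size of $\{n:|x_k(n)|>1/j\}$ is bounded independently of $k$. So, having chosen indices $k_i$ and finite sets $E_i$ for $i<j$, we can find a larger index $k_j$ with
$$\mu_{k_j}\big(E_1\cup\dots\cup E_{j-1}\cup\{n:|x_{k_j}(n)|>1/j\}\big)<\tfrac12 .$$
In the complement of this set, choose a finite $E_j$ with $\mu_{k_j}(E_j)\ge\frac12$. By Lemma 1(a),(c), the sequence $(x_{k_j}1_{E_j})$ is flat and equivalent to $(x_{k_j})$. ∎

The next lemma is classical (see [ACL], [CL], [LT, 4.e.3]). We include its proof.

**Lemma 3.** *A flat sequence in $d(w,p)$ has a subsequence equivalent to the basis of $\ell_p$. A flat sequence in $m^0(w)$ has a subsequence equivalent to the basis of $c_0$.*

*Proof.* We may assume that the flat sequence $(y_j)$ is normalized.

In $d(w,p)$, pass to a subsequence with $M_j\|y_j\|_\infty^p\le\frac12$, where $M_j=\sum_{i<j}|\operatorname{supp}y_i|$. The triangle inequality in $d(w,1)$ gives $\|\sum a_jy_j\|^p\le\sum|a_j|^p$. Listing the supports one after another gives
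$$\Big\|\sum a_jy_j\Big\|^p\ge\sum_j|a_j|^p\sum_ny_j^*(n)^pw(n+M_j)\ge\sum_j|a_j|^p\sum_{n>M_j}y_j^*(n)^pw(n)\ge\frac12\sum_j|a_j|^p .$$

In $m^0(w)$, put $\rho_j(n)=W(n)^{-1}\sum_{i\le n}y_j^*(i)\le1$. This tends to $0$ in each of $j$ and $n$ when the other is fixed. After passing to a subsequence, there are therefore disjoint intervals $I_j$ with $\rho_j\le2^{-j}$ outside $I_j$. Then $\sum_j\rho_j\le2$, and so $\max|a_j|\le\|\sum a_jy_j\|\le2\max|a_j|$. ∎

## 3. The logarithmic weight

In this section $w(t)=(1+\log t)^{-\alpha}$ for $t\ge1$. We have
$$w(\sqrt t)\le2^\alpha w(t),\qquad \sqrt n\lesssim nw(n),\qquad W(n)\le\sqrt n+nw(\sqrt n)\lesssim nw(n). \tag{2}$$

**Lemma 4.** *For $1\le p<\infty$, $\ell_{F_{p,\alpha}}=d(w,p)$ with equivalent norms.*

*Proof.* Let $x$ decrease to $0$. If either $\sum F_{p,\alpha}(x(n))$ or $\sum x(n)^pw(n)$ converges, then its terms are $O(1/n)$, so $x(n)\le n^{-1/(2p)}$ for large $n$. The indices with $x(n)<n^{-2}$ contribute a finite amount to both series. For the other large indices, $\log(1/x(n))\approx\log n$. Thus the two series converge together, and the closed graph theorem applies. ∎

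Write $\|\cdot\|_*$ for the norm of $d(w,1)^*$. Then
$$\|g\|_*\approx\sup_m g^*(m)/w(m). \tag{3}$$
The upper bound is the rearrangement inequality. The lower bound follows from $mg^*(m)\le\|g\|_*W(m)$ and (2).

We use two standard facts about finite sums with random signs. The Cauchy–Schwarz and Khintchine inequalities give
$$\sum|b_kc_k|\lesssim\Big(\sum b_k^2\Big)^{1/2}\,\mathbb E\Big|\sum\varepsilon_kc_k\Big|. \tag{4}$$
Next, put $s=(\sum c_k^2)^{1/2}$. By Lindeberg's central limit theorem, $s^{-1}\sum\varepsilon_kc_k$ tends in law to a standard Gaussian as $\max|c_k|/s\to0$. So for every $R>0$ there is $\eta=\eta(R)\in(0,1)$ such that
$$\max|c_k|<\eta s\quad\Longrightarrow\quad\mathbb P\Big(\sum\varepsilon_kc_k\ge Rs\Big)\ge\eta. \tag{5}$$

**Proposition 5.** *Let $p\in\{1,2\}$. Let $(x_k)$ be a complemented unconditional basic sequence in $X=d(w,p)$ such that $\|\sum_{k\in A}x_k\|\gtrsim|A|^{1/p}$ for all finite $A$. Then $(x_k)$ is equivalent to the basis of $\ell_p$.*

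*Proof.* Implicit constants depend only on $\alpha$, $K$ and the constant in the hypothesis. Let $r_k$ be the least size of a set $E$ with $\mu_k(E)\ge\frac12$. By (1),
$$\mu_k(\mathbb N\setminus E)\ge\tfrac12\qquad\text{whenever }|E|<r_k. \tag{6}$$

**Step 1. After reordering the sequence, $w(r_k)\lesssim w(k)$.**

Let $A$ be a nonempty finite set with $r_k\le r$ for all $k\in A$. For each $k\in A$, take a set of at most $r$ points with $\mu_k$-mass at least $\frac12$, and delete its points of mass less than $1/(4r)$. The remaining set $E_k$ has mass at least $\frac14$.

By (1), each point lies in at most $4Kr$ of the sets $E_k$. So each $E_k$ meets at most $4Kr^2$ of them, itself included. A maximal disjoint subfamily therefore has $N\ge|A|/(4Kr^2)$ members.

Let $u=\sum x_k1_{E_k}$, summed over this subfamily. Then $\|u\|_\infty\le K$. Since $|E_k|\le r$, we also have $\sum_n|u(n)|^p\le NK^p/w(r)$. Apply Lemma 1(c), and estimate the $\lfloor\sqrt N\rfloor$ largest coordinates of $u$ separately from the others. By (2),
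$$N\lesssim\|u\|^p\lesssim\sqrt N+\frac{Nw(\sqrt N)}{w(r)}\lesssim\frac{Nw(N)}{w(r)} .$$
This says that $1+\log N\lesssim1+\log r$. Since $|A|\le4Kr^2N$, it follows that $1+\log|A|\lesssim1+\log r$.

In particular, each set $\{k:r_k\le r\}$ is finite. As the basis of $\ell_p$ is symmetric, we may reorder so that $(r_k)$ is nondecreasing. Taking $A=\{1,\dots,k\}$ and $r=r_k$ completes the step.

**Step 2. If $h_k\ge0$ and $h_k^*(j)\lesssim w(\max(j,r_k))$ for all $j,k$, then $h=\sup_kh_k$ satisfies $\|h\|_*\lesssim1$.**

By Step 1, $h_k^*(j)\le Cw(\max(j,k))$ for some $C\lesssim1$. There are fewer than $m$ pairs $(j,k)$ with $\max(j,k)<\sqrt m$. So $h\le Cw(\sqrt m)$ outside a set of fewer than $m$ points. Hence $h^*(m)\lesssim w(m)$, and (3) applies.

**Step 3. The case $p=2$.**

Delete the $r_k-1$ largest coordinates of $x_k$ in modulus. By (6), the remaining vector has norm at least $1/(2K)$. Therefore, by (2),
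$$1\lesssim W(r_k)x_k^*(r_k)^2+\sum_{j>r_k}x_k^*(j)^2w(j)\lesssim\sum_jx_k^*(j)^2\,w(\max(j,r_k)).$$
Let $h_k$ equal $w(\max(j,r_k))$ at the position of the $j$-th largest nonzero coordinate of $|x_k|$, and $0$ off the support of $x_k$. By Step 2, $h=\sup_k h_k$ has $\|h\|_*\lesssim1$. The display gives $\sum_nh(n)x_k(n)^2\gtrsim1$ for every $k$. Hence, for a finite sum $x=\sum a_kx_k$,
$$\sum a_k^2\lesssim\sum_nh(n)\sum_ka_k^2x_k(n)^2=\mathbb E\sum_nh(n)\,|(T_\varepsilon x)(n)|^2\le K^2\|h\|_*\|x\|^2 .$$

For the reverse inequality, put $S=(\sum a_k^2x_k^2)^{1/2}$. The triangle inequality in $d(w,1)$ gives $\|S\|^2\le K^2\sum a_k^2$. Choose $g\in X^*$ of norm one with $g(x)=\|x\|$. With $\varepsilon$ supported on the indices occurring in $x$, (4) gives
$$\|x\|=\sum_n\sum_k a_kx_k(n)\cdot g(x_k)f_k(n)\lesssim\mathbb E\sum_nS(n)\,|(T_\varepsilon^*g)(n)|\le K\|S\|\lesssim\Big(\sum a_k^2\Big)^{1/2}.$$

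**Step 4. The case $p=1$.**

Fix $N$ and put
$$g_\varepsilon=\sum_{k\le N}\varepsilon_kf_k,\qquad\beta=\max_\varepsilon\|g_\varepsilon\|_* .$$
Then $\sum_{k\le N}|a_k|\le\beta\|\sum_{k\le N}a_kx_k\|$, so it suffices to bound $\beta$ independently of $N$.

By (3), $f_k^*(j)\lesssim w(j)$. Obtain $v_k$ from $f_k$ by deleting its $r_k-1$ largest coordinates in modulus. Then $v_k^*(j)=f_k^*(j+r_k-1)\lesssim w(\max(j,r_k))$. By Step 2, $h=\sup_k|v_k|$ has $\|h\|_*\lesssim1$.

Put $\sigma=(\sum_{k\le N}v_k^2)^{1/2}$. For $x\in X$, (6) and (4) give
$$\sum_{k\le N}|f_k(x)|\le2\sum_n\sum_{k\le N}|v_k(n)|\,|f_k(x)x_k(n)|\lesssim\mathbb E\sum_n\sigma(n)\Big|\sum_{k\le N}\varepsilon_kf_k(x)x_k(n)\Big|\le K\|\sigma\|_*\|x\| .$$
Also $\sigma(n)^2\le K\sum_{k\le N}|f_k(n)|\le K\beta$. Thus
$$\beta\lesssim\|\sigma\|_*\qquad\text{and}\qquad\|\sigma\|_\infty\lesssim\sqrt\beta. \tag{7}$$

Let $R>0$, take $\eta$ from (5), and put $B=\{n:h(n)<\eta\sigma(n)\}$ and $\tau=\sigma1_B$. Then $\sigma\le\tau+h/\eta$. For $n\in B$ write
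$$g_\varepsilon(n)=\sum_{k\le N}\varepsilon_kv_k(n)+\sum_{k\le N}\varepsilon_k\big(f_k(n)-v_k(n)\big).$$
The two sums involve disjoint sets of signs, so they are independent, and the second is symmetric. By (5),
$$\mathbb P\big(g_\varepsilon(n)\ge R\tau(n)\big)\ge\eta/2\qquad(n\in B).$$

Let $m\ge4/\eta^2$ with $\tau^*(m)>0$, and choose $m$ points where $\tau\ge\tau^*(m)$. The expected number of these points at which $g_\varepsilon\ge R\tau^*(m)$ is at least $\eta m/2\ge\sqrt m$. So for some $\varepsilon$, by (3) and (2),
$$R\,\tau^*(m)\le g_\varepsilon^*(\lceil\sqrt m\,\rceil)\lesssim\beta\,w(\sqrt m)\lesssim\beta\,w(m).$$
For $m<4/\eta^2$ we use $\tau^*(m)\lesssim\sqrt\beta$ instead. Now (3) and (7) yield
$$\beta\le C\Big(\frac\beta R+\frac{\sqrt\beta}{w(4/\eta^2)}+\frac1\eta\Big),$$
where $C$ depends on neither $N$ nor $R$. Take $R=2C$, which fixes $\eta$. Then $\beta\le C'(\sqrt\beta+1)$ with $C'$ independent of $N$, so $\beta$ is bounded. ∎

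## 4. Proof of Theorem A

By Lemma 4, we may replace $\ell_{F_{p,\alpha}}$ by $d(w,p)$ with the logarithmic weight. We have $\varphi(N)=W(N)^{1/p}$ in $d(w,p)$ and $\varphi(N)=N/W(N)$ in $m^0(w)$. Both tend to infinity, so Lemma 2 applies.

**Classification in Cases 1 and 3.** Let $(x_k)$ be a complemented greedy basic sequence that is not equivalent to $(e_k)$. By Lemmas 2 and 3, it has a subsequence equivalent to the basis of $Z$.

In Case 1, democracy gives $\|\sum_{k\in A}x_k\|\approx|A|^{1/p}$, and Proposition 5 applies. In Case 3, democracy gives $\|\sum_{k\in A}x_k\|\lesssim1$, so by unconditionality $(x_k)$ is equivalent to the basis of $c_0$.

**Classification in Case 2.** The space $d(w,2)$ is reflexive [LT, §4.e]. So a complemented greedy basic sequence $(f_k)$ in its dual is the sequence of functionals of a complemented unconditional basic sequence $(x_k)$ in $d(w,2)$. For each $I\subset\mathbb N$, the closed spans of $(x_k)_{k\in I}$ and $(f_k)_{k\in I}$ are dual to each other.

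If $(x_k)$ is equivalent to $(e_k)$, then $(f_k)$ is equivalent to the unit vector basis of $X$. Otherwise, by Lemmas 2 and 3, a subsequence of $(x_k)$ is equivalent to the basis of $\ell_2$, and hence so is the corresponding subsequence of $(f_k)$. Democracy of $(f_k)$ then gives
$$\Big\|\sum_{k\in A}x_k\Big\|\ge|A|\Big/\Big\|\sum_{k\in A}f_k\Big\|\gtrsim|A|^{1/2}.$$
By Proposition 5, $(x_k)$ is equivalent to the basis of $\ell_2$, and therefore so is $(f_k)$.

**Both alternatives occur.** The unit vector basis of $X$ is symmetric, hence greedy. In Cases 1 and 3, normalized indicators of disjoint finite sets with sizes tending to infinity form a flat sequence. By Lemma 3, a subsequence is equivalent to the basis of $Z$. Averaging over its supports is a projection onto its span, and it has norm one by symmetry. Case 2 follows by duality.

**Uniqueness.** By the classification, it suffices to show that $X$ is not isomorphic to $Z$.

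In a Hilbert space, the parallelogram law shows that a sum of $N$ terms of an unconditional basis has norm comparable to $\sqrt N$. Since $W(N)=o(N)$, neither $d(w,2)$ nor its dual is isomorphic to $\ell_2$.

In $d(w,1)$ and in $m^0(w)^*$, a signed sum of $N$ distinct unit vectors has norm at most $W(N)=o(N)$. So the unit vectors are weakly null, and these spaces fail the Schur property of $\ell_1$. Hence $d(w,1)$ is not isomorphic to $\ell_1$, and $m^0(w)$ is not isomorphic to $c_0$.

Finally, $X$ contains $Z$, and none of $c_0,\ell_1,\ell_2$ embeds in another. So $X$ is isomorphic to none of the three. ∎

## 5. A general criterion for uniqueness

The classification in Case 1 fails for $p\notin\{1,2\}$, because $\ell_p$ then has non-equivalent greedy bases [DHK]. Uniqueness nevertheless holds for every $p$, and its proof does not need Proposition 5.

**Theorem B.** *Let $X$ have a normalized 1-symmetric basis with $\varphi(N)\to\infty$ and $\varphi(N)=o(N)$. Suppose that no flat sequence satisfies $\|\sum_{j\in A}y_j\|\approx\varphi(|A|)$ for all finite $A$. Then $X$ has a unique greedy basis.*

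*In particular, for $1\le p<\infty$, every $d(w,p)$ and every $\ell_{F_{p,\alpha}}$ has a unique greedy basis.*

*Proof.* The last assertion follows from the first by Lemmas 3 and 4.

Let $(x_k)$ be a greedy basis of $X$. It suffices to find a subsequence equivalent to $(e_j)$. Indeed, democracy then gives $\|\sum_{k\in A}x_k\|\approx\varphi(|A|)$, which excludes the second alternative in Lemma 2.

Put $\delta_n=\sup_{k,m}|f_k(n)x_k(m)|$, and suppose for a contradiction that $\delta_n\to0$. For fixed $n$, let
$$\xi_m=(T_\varepsilon e_n)(m)=\sum_k\varepsilon_kf_k(n)x_k(m).$$
As in (1), $\sum_k|f_k(n)x_k(m)|\le K$, so $\mathbb E\xi_m^2\le K\delta_n$. Given $t>0$, there is $M_t<\infty$ such that a vector of norm at most $K$ has at most $M_t$ coordinates exceeding $t$ in modulus. Hence $\sum_m\mathbb P(|\xi_m|>t)\le M_t$.

Kahane's inequality [Kah, Chapter 2] states that $\mathbb P(|\xi|>2t)\le4\,\mathbb P(|\xi|>t)^2$ for every convergent Rademacher series $\xi$. Together with Chebyshev's inequality, it gives
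$$\mathbb P\big(\|T_\varepsilon e_n\|_\infty>2t\big)\le4\sum_m\mathbb P(|\xi_m|>t)^2\le4M_tK\delta_n/t^2\longrightarrow0 .$$
So for some $\varepsilon$ we have $\|T_\varepsilon e_n\|_\infty\to0$ along a subsequence. By a gliding hump, a further subsequence of $(T_\varepsilon e_n)$ is equivalent to a flat sequence. But $T_\varepsilon^2$ is the identity, so this flat sequence is equivalent to $(e_j)$. This contradicts the hypothesis.

Thus there are $c>0$, integers $n_1<n_2<\cdots$, and indices $k_j,m_j$ with
$$|f_{k_j}(n_j)|\ge c\qquad\text{and}\qquad|x_{k_j}(m_j)|\ge c.$$
Since $\varphi(N)=o(N)$, each $f_k$ is a null sequence, so we may assume that $(k_j)$ is strictly increasing. Lemma 1(b), applied to the vectors $e_{n_j}/f_{k_j}(n_j)$, gives
$$\Big\|\sum a_jx_{k_j}\Big\|\lesssim\Big\|\sum a_je_j\Big\| .$$
If $N$ of the $m_j$ coincide, suitable signs $a_j$ give $cN\lesssim\varphi(N)$. So we may also assume that the $m_j$ are distinct. Lemma 1(a), applied to the sets $\{m_j\}$, now gives the reverse inequality. ∎
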